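\documentclass[twocolumn,amssymb,amsmath,nobibnotes,aps,prd,nofootinbib]{revtex4-1}
\usepackage{bm,hyperref}

\begin{document}

\title{Collisionless matter in scale-independent energy-momentum squared gravity: \\ Density-independent refraction of neutrinos and constraints at the $10^{-19}$ level}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we derive the kinetic theory of collisionless matter from the action of scale-independent energy-momentum squared gravity (EMSG). We apply it to the model of Akarsu \textit{et al.}, in which cold dark matter and neutrinos share a dimensionless coupling $\alpha$. That coupling was constrained at the level of $10^{-7}$ with fluid equations now known not to follow from the action, while in action-based fluid treatments it only rescales the energy density. We show that each collisionless species follows the geodesics of an effective metric that depends on the shape of its macroscopic energy-momentum tensor but not on its magnitude. We obtain the background evolution and the linear perturbation equations of cold and of massless relics exactly in $\alpha$. The relic neutrino background, however dilute, shifts the limiting speed of all neutrinos by an amount between $\alpha$ and $2\alpha/\sqrt{3}$. The neutrino associated with TXS 0506+056 then gives $|\alpha|<1.2\times10^{-10}$. For $\alpha>0$, fast nuclei radiate neutrino pairs through the standard weak interaction, and we derive a lower bound on the radiated power for every primary from the proton to iron. The arrival of $10^{20}$ eV cosmic rays, combined with the published KM3NeT limit on superluminal neutrinos, gives $-10^{-21}<\alpha<3\times10^{-19}$. This is twelve orders of magnitude below the original constraint.
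\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The $\Lambda$ cold dark matter ($\Lambda$CDM) model describes most cosmological data well \cite{Planck}, but it takes for granted that cold dark matter (CDM) and neutrinos respond to gravity as ordinary matter does. Energy-momentum squared gravity (EMSG) \cite{Katirci,Roshan,AKK,Board} offers a way to test this assumption, by adding to the action a function of $T_{\mu\nu}T^{\mu\nu}$, where $T_{\mu\nu}$ is the energy-momentum tensor (EMT). Akarsu, Kat{\i}rc{\i}, Kumar, Nunes and Sami \cite{Source} proposed the \textit{scale-independent} version, in which each species receives a term $\alpha_i\sqrt{T_{\mu\nu}T^{\mu\nu}}$. They gave CDM and neutrinos a common coupling $\alpha$ and left photons and baryons unmodified. From cosmic microwave background (CMB) and baryon acoustic oscillation (BAO) data, they found $\alpha=2.8^{+6.7}_{-2.4}\times10^{-7}$.

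The theory has since been confronted with compact binaries, which probe the baryonic coupling at the level of $10^{-5}$ \cite{Binaries}, and with the growth of structure \cite{Growth}. In the equations of Ref.~\cite{Source}, CDM is a barotropic fluid with $p=\alpha\rho$ \cite{Uzun}. The galactic limit $c_s<10^{-4}$ on the dark matter sound speed \cite{Avelino} can therefore be read as $\alpha<10^{-8}$. We know of no tighter constraint.

Meanwhile, the status of these equations has changed. They are obtained by setting the matter Lagrangian equal to the pressure and dropping its second metric derivative, and for a perfect fluid this prescription does not follow from the action \cite{Equivalence} (see also Refs.~\cite{Marciu,Ky}, and Refs.~\cite{Fisher,Lacombe,Boehmer} for related theories). In the work closest to ours, Akarsu, Bulduk and Kat{\i}rc{\i} \cite{Bulduk} varied complete fluid actions with a constant equation of state (EoS). They found that the scale-independent term just multiplies the EMT by a constant, which can be absorbed into the density. Thus the existing constraints apply to a fluid prescription, and the coupling in the action itself appears to be unobservable.

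In this paper, we show that the coupling is observable, because neutrinos are collisionless and do not form a perfect fluid. Our results are as follows. (i) We vary the action for collisionless matter with nothing omitted, and obtain a closed Einstein--Vlasov system with an effective metric for each species. (ii) Single-stream CDM is exactly the dust of general relativity (GR), and massless relics dilute exactly as $a^{-4}$. (iii) The Boltzmann hierarchy of the relics is modified from the quadrupole upward, and we give it exactly in $\alpha$. (iv) The relic background acts on all neutrinos as a refractive medium whose index does not depend on its density.

Several of the ideas we use have precedents. Stress-tensor deformations of field theories, including square-root ones, can be represented by field-dependent metrics \cite{Conti,RootTT}. The square-root flow of Maxwell theory gives ModMax electrodynamics \cite{Bandos,Babaei}, whose birefringence does not depend on the overall strength of the background field. Kinetic equations with state-dependent particle energies are those of Landau's Fermi liquid \cite{Baym}. The survival of energetic particles is a standard test of limiting speeds \cite{Coleman,Moore,Cohen}, and the stability of electrons was recently used to restrict neutrino time delays \cite{Bustamante}.

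To turn (iv) into constraints, we use published observations of high-energy neutrinos and cosmic rays. All calculations are analytic. Our main result is Eq.~\eqref{main}.

\section{Scale-independent EMSG with collisionless sources}
\label{sec:model}

We use the signature $(-,+,+,+)$ and set $\hbar$ and the speed of light to unity. The action of Ref.~\cite{Source} is
\begin{equation}
\label{action}
S=\int{\rm d}^4x\sqrt{-g}\bigg[\frac{R-2\Lambda}{2\kappa}+\sum_i\left(\mathcal{L}^{(i)}_{\rm m}+\alpha_i\mathcal{T}_i\right)\bigg],
\end{equation}
where, for each species,
\begin{equation}
\label{defs}
\mathcal{T}=\sqrt{T_{\mu\nu}T^{\mu\nu}},\qquad
T_{\mu\nu}=-\frac{2}{\sqrt{-g}}\frac{\delta(\sqrt{-g}\mathcal{L}_{\rm m})}{\delta g^{\mu\nu}}.
\end{equation}
As in that work, $\alpha_\gamma=\alpha_{\rm b}=0$, $\alpha_\nu=\alpha_{\rm cdm}=\alpha$, and all neutrinos count as one species. Also as in that work, $T_{\mu\nu}$ is the macroscopic, or ensemble-averaged, EMT of the species.\footnote{This is part of the definition of the model. Reference~\cite{Source} uses $\mathcal{T}=2\rho_\nu/\sqrt3$ for massless neutrinos. This value comes entirely from cross terms between different particles, since $\mathcal{T}=0$ for a single null stream.} We consider one species at a time, take $|\alpha|\ll1$ and $\mathcal{T}>0$, and define
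\begin{equation}
N_{\mu\nu}=T_{\mu\nu}/\mathcal{T},\qquad N=N^\mu{}_\mu ,
\end{equation}
so that $N_{\mu\nu}N^{\mu\nu}=1$.

The main effect can be seen without choosing $\mathcal{L}_{\rm m}$. A variation of the matter fields at fixed metric gives $\delta\mathcal{T}=N^{\mu\nu}\delta T_{\mu\nu}$. The matter equations are therefore exactly those of $\mathcal{L}_{\rm m}+\alpha N^{\mu\nu}T_{\mu\nu}$, with $N^{\mu\nu}$ held fixed in the variation. By Eq.~\eqref{defs}, the added term is the first-order change of the unmodified action under
\begin{equation}
\label{universal}
g^{\mu\nu}\to g^{\mu\nu}-2\alpha N^{\mu\nu}.
\end{equation}
For a free scalar or spinor field, $T_{\mu\nu}$ is quadratic in the field and has no more derivatives than $\mathcal{L}_{\rm m}$. The error in Eq.~\eqref{universal} is then an $O(\alpha^2)$ change in the coefficients of the kinetic and mass terms, and its relative size does not grow with energy.

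To obtain exact equations, we pass to the eikonal limit of the free-field Lagrangian. A collisionless gas is locally a superposition of streams $s$, with phases $S_s$, intensities $\varrho_s\geq0$ and masses $m_s$:
\begin{equation}
\label{Lm}
\mathcal{L}_{\rm m}=-\frac12\sum_s\varrho_s\left(g^{\mu\nu}p^s_\mu p^s_\nu+m_s^2\right),\quad p^s_\mu=\partial_\mu S_s .
\end{equation}
The sum may be an integral, and each term is a dust Lagrangian of the usual type \cite{Brown}. The EMT is
\begin{equation}
\label{TK}
T_{\mu\nu}=K_{\mu\nu}+\mathcal{L}_{\rm m}g_{\mu\nu},\qquad K_{\mu\nu}=\sum_s\varrho_s\,p^s_\mu p^s_\nu .
\end{equation}
At fixed metric we have
\begin{align}
\delta(\mathcal{L}_{\rm m}+\alpha\mathcal{T})={}&(1+\alpha N)\,\delta\mathcal{L}_{\rm m}+\alpha N^{\mu\nu}\delta K_{\mu\nu}\nonumber\\
={}&-\frac{1+\alpha N}{2}\sum_s\Big[2\varrho_s\hat g^{\mu\nu}p^s_\mu\,\partial_\nu\delta S_s\nonumber\\
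&+\delta\varrho_s\left(\hat g^{\mu\nu}p^s_\mu p^s_\nu+m_s^2\right)\Big],
\label{variation}
\end{align}
where the effective inverse metric is
\begin{equation}
\label{ghat}
\hat g^{\mu\nu}=g^{\mu\nu}-\frac{2\alpha}{1+\alpha N}N^{\mu\nu},
\end{equation}
in agreement with Eq.~\eqref{universal}. Indices are always moved with $g_{\mu\nu}$. The matter equations read
\begin{gather}
\hat g^{\mu\nu}p^s_\mu p^s_\nu+m_s^2=0,\label{shell}\\
\nabla_\mu J_s^\mu=0,\qquad J_s^\mu=(1+\alpha N)\varrho_s\hat g^{\mu\nu}p^s_\nu .\label{current}
\end{gather}
The first is the Hamilton--Jacobi equation for the geodesics of $\hat g$, and the second conserves particle number. Since $\mathcal{L}_{\rm m}+\alpha\mathcal{T}$ is homogeneous of degree one in the $\varrho_s$ and stationary with respect to them, it vanishes on shell:
\begin{equation}
\label{onshell}
\mathcal{L}_{\rm m}=-\alpha\mathcal{T},\qquad K^\mu{}_\nu=\mathcal{T}\left(N^\mu{}_\nu+\alpha\delta^\mu_\nu\right).
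\end{equation}

We next vary the metric. We have $\delta\mathcal{L}_{\rm m}=-\frac12K_{\mu\nu}\delta g^{\mu\nu}$ and $\delta T^\mu{}_\nu=\delta g^{\mu\lambda}K_{\lambda\nu}+\delta^\mu_\nu\,\delta\mathcal{L}_{\rm m}$, and hence
\begin{equation}
\delta\mathcal{T}=\left(N_\mu{}^\lambda K_{\lambda\nu}-\tfrac12NK_{\mu\nu}\right)\delta g^{\mu\nu}.
\end{equation}
The variation of $\sqrt{-g}$ does not contribute to the source, by Eq.~\eqref{onshell}. We arrive at
\begin{gather}
G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa\sum_i\Theta^{(i)}_{\mu\nu},\label{einstein}\\
\Theta^\mu{}_\nu=(1+\alpha N)K^\mu{}_\nu-2\alpha N^{\mu\lambda}K_{\lambda\nu}=\sum_sJ_s^\mu p^s_\nu .\label{Theta}
\end{gather}
Each $\Theta^{(i)}_{\mu\nu}$ is conserved, because the action of each species is diffeomorphism invariant.

These are the general field equations of Ref.~\cite{Source}. There the source is $T_{\mu\nu}+\alpha\mathcal{T}g_{\mu\nu}-\alpha\Xi_{\mu\nu}/\mathcal{T}$, and, without the second derivative of $\mathcal{L}_{\rm m}$, the tensor $\Xi_{\mu\nu}$ factorizes as
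\begin{equation}
\Xi_{\mu\nu}=\left(2T_\mu{}^\lambda-T^\sigma{}_\sigma\delta_\mu^\lambda\right)\left(T_{\lambda\nu}-\mathcal{L}_{\rm m}g_{\lambda\nu}\right).
\end{equation}
Equations \eqref{TK} and \eqref{onshell} turn this source into Eq.~\eqref{Theta}. In our case the second derivative vanishes identically, since Eq.~\eqref{Lm} is linear in $g^{\mu\nu}$. The difference from Ref.~\cite{Source} is that the value of $\mathcal{L}_{\rm m}$ and the EoS now follow from the matter equations.

Finally, let $E(x,\mathbf p)$ solve Eq.~\eqref{shell} in an orthonormal frame of $g_{\mu\nu}$. The vector $\hat g^{\mu\nu}p_\nu$ is normal to the mass shell, so $J^\mu_s=J^0_s(1,\partial E/\partial\mathbf p)$. In terms of the number of particles $f$ per unit phase-space volume, Eq.~\eqref{Theta} becomes
\begin{equation}
\label{moments}
\begin{gathered}
\Theta^{00}=\int fE\,{\rm d}^3p,\qquad \Theta^{0j}=\int fp^j\,{\rm d}^3p,\\
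\Theta^{jk}=\int f\,\frac{\partial E}{\partial p_j}\,p^k\,{\rm d}^3p .
\end{gathered}
\end{equation}
By Eqs.~\eqref{shell} and \eqref{current} and Liouville's theorem, $f$ is constant along the geodesics of $\hat g$. This closes the system. Note that $\hat g^{\mu\nu}$ is unchanged when all the $\varrho_s$ are multiplied by a common factor, so the modification does not fade as the gas is diluted.

\section{Cosmology}
\label{sec:cosmology}

We begin with CDM before stream crossing. It consists of a single timelike stream, and we can treat it in an arbitrary spacetime. By Eq.~\eqref{onshell}, $N^\mu{}_\nu$ has the eigenvalue $-\alpha$ on the three directions orthogonal to $p^\mu$, and a smaller eigenvalue along $p^\mu$. The normalization fixes the latter to be $-r$, with $r=\sqrt{1-3\alpha^2}$. Then $1+\alpha N=r(r-\alpha)$, and Eqs.~\eqref{shell}, \eqref{current} and \eqref{Theta} give
\begin{equation}
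\label{dust}
\begin{gathered}
g^{\mu\nu}p_\mu p_\nu=-m^2\,\frac{r-\alpha}{r+\alpha},\qquad \nabla_\mu(\varrho p^\mu)=0,\\
\Theta_{\mu\nu}=r(r+\alpha)\varrho\,p_\mu p_\nu .
\end{gathered}
\end{equation}
This is the dust of GR with a rescaled mass, in line with the fluid result of Ref.~\cite{Bulduk}. The pressure $\alpha\mathcal{T}$, which produces the pseudo nonminimal interaction of Ref.~\cite{Source}, is canceled by the term $\mathcal{L}_{\rm m}g_{\mu\nu}$ in $T_{\mu\nu}$.

We now consider an isotropic gas in the spatially flat Robertson--Walker spacetime, with $T^\mu{}_\nu\propto{\rm diag}(-1,w,w,w)$. Up to terms of order $\alpha$, $w$ is the ordinary EoS parameter of the gas and lies in $[0,1/3]$. The mass shell is
\begin{equation}
\begin{gathered}
(1+b)E^2=(1-bw)\,p^2+m^2,\\
b=\frac{2\alpha}{\sqrt{1+3w^2}+\alpha(3w-1)} .
\end{gathered}
\end{equation}
The limiting speed $c_\nu$ of the particles is therefore given by
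\begin{equation}
\label{xi}
\xi\equiv\frac{1}{c_\nu^{2}}-1=\frac{2\alpha(1+w)}{\sqrt{1+3w^2}-\alpha(1-w)} .
\end{equation}
To first order in $\alpha$,
\begin{equation}
\label{speed}
1-c_\nu=\alpha h,\qquad 1\leq h=\frac{1+w}{\sqrt{1+3w^2}}\leq\frac{2}{\sqrt3}.
\end{equation}
Thus the speed does not depend on the density of the relics, and their masses and temperature affect $1-c_\nu$ by less than $16\%$.

While all the relics are effectively massless, $w$ can be eliminated exactly. Equations \eqref{shell} and \eqref{Theta} then give $\Theta^\mu{}_\mu=0$. On the other hand, Eqs.~\eqref{onshell} and \eqref{Theta} give $\Theta^\mu{}_\mu=\mathcal{T}(1+\alpha N)(N+2\alpha)$. Hence $N=-2\alpha$, whether or not the gas is isotropic, and we may write
\begin{equation}
N^\mu{}_\nu=-\frac\alpha2\delta^\mu_\nu+\frac{\sqrt{3(1-\alpha^2)}}{2}\,\tau^\mu{}_\nu ,
\end{equation}
with ${\rm tr}\,\tau=0$ and ${\rm tr}\,\tau^2=4/3$. Setting $y=\alpha/\sqrt{3(1-\alpha^2)}$, we find
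\begin{equation}
\label{massless}
\hat g^{\mu\nu}\propto g^{\mu\nu}-3y\,\tau^{\mu\nu},\qquad \Theta\propto(1-3y\tau)(\tau+y),
\end{equation}
where the second relation is a matrix product. In the background $\tau={\rm diag}(-1,\frac13,\frac13,\frac13)$, so that
\begin{equation}
\label{cmassless}
c_\nu^2=\frac{1-y}{1+3y},\qquad \xi=\frac{4y}{1-y}.
\end{equation}

From now on $\rho_i$ denotes the energy density of $\Theta^{(i)}_{\mu\nu}$. The Friedmann equation is $3H^2=\Lambda+\kappa\sum_i\rho_i$. Since $\Theta_{\mu\nu}$ is conserved, pressureless for CDM and traceless for massless relics, we have
\begin{equation}
\rho_{\rm cdm}\propto a^{-3},\qquad \rho_\nu\propto a^{-4},
\end{equation}
with no dependence on $\alpha$.

\section{Scalar perturbations}
\label{sec:pert}

\subsection{General equations}

We work in the conformal Newtonian gauge with the conventions of Ref.~\cite{Ma},
\begin{equation}
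{\rm d}s^2=a^2\left[-(1+2\psi){\rm d}\eta^2+(1-2\phi){\rm d}\mathbf x^2\right],
\end{equation}
and consider massless relics. The two trace conditions on $\tau$ leave its timelike eigenvalue unchanged at linear order. Thus $\tau^{\mu\nu}=\frac43u^\mu u^\nu+\frac13g^{\mu\nu}+\pi^{\mu\nu}$, where $\pi^{\mu\nu}$ is small, traceless and orthogonal to $u^\mu$. The polynomial $(1-3yx)(x+y)$ equals $-(1+3y)(1-y)$ at $x=-1$ and has slope $(1-3y)(1+y)$ at $x=1/3$. By Eq.~\eqref{massless}, $\Theta^{\mu\nu}$ then has the velocity $u^\mu$ and the anisotropic stress
\begin{equation}
\Pi^{\mu\nu}=\rho_\nu\frac{(1-3y)(1+y)}{(1+3y)(1-y)}\,\pi^{\mu\nu}.
\end{equation}
Eliminating $\pi^{\mu\nu}$, we obtain
\begin{equation}
\begin{gathered}
\hat g^{\mu\nu}\propto g^{\mu\nu}-\xi u^\mu u^\nu-\lambda\,\frac{\Pi^{\mu\nu}}{\rho_\nu},\\
\lambda=\frac{3y(1+3y)}{(1-3y)(1+y)} .
\end{gathered}
\end{equation}
A particle of momentum $p\hat{\mathbf n}$ in a gas with bulk velocity $\mathbf v$ therefore has the energy
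\begin{equation}
\label{eps}
E=c_\nu p(1+\epsilon),\quad \epsilon=\xi c_\nu\,\mathbf v\cdot\hat{\mathbf n}-\frac{\lambda}{2\rho_\nu}\Pi_{jk}\hat n^j\hat n^k .
\end{equation}

In terms of the canonical momentum $\mathbf P$, the Hamiltonian is $c_\nu|\mathbf P|(1+\psi+\phi+\epsilon)$. The variable $q=ap=|\mathbf P|(1+\phi)$ then obeys
\begin{equation}
\frac{{\rm d}\ln q}{{\rm d}\eta}=\phi'-c_\nu\hat{\mathbf n}\cdot\nabla(\psi+\epsilon).
\end{equation}
We write $f=f_0(q)+\delta f$ and $F=\int q^3\delta f\,{\rm d}q/\int q^3f_0\,{\rm d}q$. Integrating ${\rm d}f/{\rm d}\eta=0$ with the weight $q^3$ gives, for a Fourier mode with $\mu=\hat{\mathbf k}\cdot\hat{\mathbf n}$,
\begin{equation}
\label{boltzmann}
F'+ic_\nu k\mu\left(\bar F+4\psi\right)=4\phi',\qquad \bar F=F+4\epsilon .
\end{equation}

\subsection{CDM and relic neutrino perturbations}

By Eq.~\eqref{dust}, CDM obeys the equations of GR,
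\begin{equation}
\delta'_{\rm cdm}=-\theta_{\rm cdm}+3\phi',\quad \theta'_{\rm cdm}=-\frac{a'}{a}\theta_{\rm cdm}+k^2\psi .
\end{equation}
In particular, the term $\alpha k^2\delta_{\rm cdm}$ of Ref.~\cite{Source} is absent.

For the relics, we expand $F=\sum_l(-i)^l(2l+1)F_lP_l(\mu)$, and likewise $\bar F$. The angular average of $\epsilon$ vanishes, so the first two moments in Eq.~\eqref{moments} give $\delta_\nu=F_0$ and $\theta_\nu=i\mathbf k\cdot\mathbf v=3kF_1/(4c_\nu)$. To evaluate the stress, we write
\begin{equation}
f=f_0\big(q(1+\epsilon)\big)+\Big(\delta f-\epsilon\,q\frac{{\rm d}f_0}{{\rm d}q}\Big).
\end{equation}
The first term depends on the momentum only through $E$, and an integration by parts shows that its stress is isotropic. The second gives $\Pi_{jk}=-\rho_\nu\bar F_2(\hat k_j\hat k_k-\frac13\delta_{jk})$, so the shear is $\sigma_\nu=\bar F_2/2$. Substitution into Eq.~\eqref{eps} yields $4\epsilon=-3i\xi F_1P_1+\frac43\lambda\bar F_2P_2$. It follows that
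\begin{equation}
\bar F_1=\frac{F_1}{c_\nu^2},\qquad F_2=\Big(1+\frac{4\lambda}{15}\Big)\bar F_2 ,
\end{equation}
and that $\bar F_l=F_l$ for all other $l$. The multipoles of Eq.~\eqref{boltzmann} are then
\begin{equation}
\label{hierarchy}
\begin{gathered}
\delta_\nu'=-\tfrac43\theta_\nu+4\phi',\\
\theta_\nu'=k^2\left(\tfrac14\delta_\nu-\sigma_\nu\right)+k^2\psi,\\
\left(1+\tfrac{4}{15}\lambda\right)\sigma_\nu'=\tfrac4{15}\theta_\nu-\tfrac3{10}c_\nu k\bar F_3,\\
\bar F_l'=\frac{c_\nu k}{2l+1}\left[l\bar F_{l-1}-(l+1)\bar F_{l+1}\right],\quad l\geq3 .
\end{gathered}
\end{equation}
Reference~\cite{Source} modified the continuity and Euler equations and kept the standard higher multipoles, whereas the action does the opposite. The coupling first appears in the evolution of the shear, which explains why a perfect fluid is insensitive to it. Its effect on linear cosmology is only an $O(\alpha)$ change of coefficients, so we turn to observations that measure $c_\nu$ directly.

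\section{Observational constraints}
\label{sec:obs}

\subsection{Data sets and methodology}

The only parameter to be constrained is $\alpha$, and we work to first order in it. We first check that Eq.~\eqref{speed} survives in the presence of nonrelic neutrinos. By Eq.~\eqref{shell}, an ultrarelativistic neutrino moving along $\ell^\mu=(1,\hat{\mathbf n})$ has the speed $1-\alpha h$, with
\begin{equation}
\label{hgeneral}
h=\frac{K_{\mu\nu}\ell^\mu\ell^\nu}{\sqrt{K_{\mu\nu}K^{\mu\nu}}}\geq0 .
\end{equation}
Let $K_{\mu\nu}$ be the sum of an isotropic relic part with density $\rho_\nu$ and an arbitrary part $K'_{\mu\nu}$ with energy density $\chi\rho_\nu$. The numerator of $h$ is at least $(1+w)\rho_\nu$. The stress of $K'_{\mu\nu}$ is non-negative and its trace is at most $\chi\rho_\nu$, so
\begin{equation}
K_{\mu\nu}K^{\mu\nu}\leq\rho_\nu^2\left[1+3w^2+2(1+w)\chi+2\chi^2\right].
\end{equation}
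Since $1+3w^2\leq(1+w)^2$ and $w\geq0$, we obtain, in every direction,
\begin{equation}
\label{hbound}
h\geq\left(1+2\chi+2\chi^2\right)^{-1/2}.
\end{equation}

Oscillation data imply a present relic density above $6\,{\rm eV\,cm^{-3}}$. The next largest diffuse component, from past supernovae, carries a few times $10^{-2}\,{\rm eV\,cm^{-3}}$ \cite{Vitagliano}. We therefore take $\chi\leq0.05$, and hence
\begin{equation}
\label{h95}
h\geq0.95
\end{equation}
in intergalactic space. The surroundings of individual sources occupy a negligible part of the paths considered below, and peculiar velocities change $h$ by less than one percent.\footnote{If the average in $T_{\mu\nu}$ is understood as a spatial one, any averaging length above $100$ km suffices. The neutrinos we use have energies up to about $3\times10^{18}$ eV, and one such particle adds $3\times10^{-3}\,{\rm eV\,cm^{-3}}$ to a cube of that size.}

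We use three sets of observations.

(i) The neutrino IceCube-170922A is associated, at the $3\sigma$ level, with a flare of the blazar TXS 0506+056 at $z=0.3365$ \cite{IceCube}. It arrived about $175$ days after the onset of the flare and about $15$ days from its peak \cite{Wei} (see also Refs.~\cite{Ellis,Laha}).

(ii) A superluminal neutrino loses energy through $\nu\to\nu e^+e^-$ \cite{Cohen}. From the event KM3-230213A, the KM3NeT Collaboration \cite{KM3} obtains
\begin{equation}
\label{km3}
c_\nu^2-1<4.2^{+9.2}_{-3.7}\times10^{-22}
\end{equation}
for a path of $1$ Mpc, and $1.8^{+3.9}_{-1.7}\times10^{-21}$ for a path of Galactic size. The ranges reflect the uncertainty in the neutrino energy. Electrons are assumed to be unmodified, as they are here.

(iii) Cosmic rays have been recorded above $10^{20}$ eV \cite{AugerCat,TA}, and their origin at ultrahigh energies is extragalactic \cite{AugerDipole}. We assume that at least one such particle was a proton or a nucleus no heavier than $^{56}$Fe, traveled at least $1$ Mpc, and started with less than $10^{24}$ eV.

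To use (iii), we need the rate at which a nucleus faster than $c_\nu$ emits $\nu\bar\nu$ pairs. We assume the standard weak interaction, with $N_{\mu\nu}$ acting as a fixed background for the individual process. A nucleus of mass $M$, mass number $A$ and charge $Z$ couples coherently to neutrinos \cite{Freedman} through the weak charge
\begin{equation}
Q_W=(A-Z)-q_pZ,\qquad q_p\simeq1-4\sin^2\theta_W .
\end{equation}
We allow $0.04\leq q_p\leq0.08$ to cover radiative corrections.

Let the nucleus have velocity $\bm\beta$ and Lorentz factor $\gamma\gg1$, and let the pair carry $(\omega,\mathbf q)$. All relevant momenta are nearly parallel to $\bm\beta$, so we may use an isotropic $\hat g$ with $\xi=2\alpha h$ evaluated in that direction. We define
\begin{equation}
Q^2=|\mathbf q|^2-\omega^2,\qquad \hat s=\xi\omega^2-Q^2 .
\end{equation}
Here $\hat s$ is the squared mass of the pair in the metric $\hat g^{\mu\nu}={\rm diag}(-1-\xi,1,1,1)$, and emission requires $\hat s>0$. Neutrino masses and Pauli blocking are negligible at the energies involved.

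We need only a lower bound on the power, so we keep only elastic emission with $Q\leq Q_0=30$ MeV. We also drop the spin-dependent couplings, which add a non-negative amount after averaging over spin. For weak radii $R_W\leq4$ fm, the form factor $\mathcal{F}\simeq1-Q^2R_W^2/6$ satisfies $\mathcal{F}^2>0.8$. Recoil corrections are of relative order $Q_0/M\lesssim0.03$. The nucleus thus acts as a classical potential for the current $\bar\nu_L\gamma^\mu\nu_L$, with the Fourier transform
\begin{equation}
\label{potential}
\mathcal{A}_\mu=\frac{G_FQ_W}{\sqrt2}\,\mathcal{F}\,V_\mu\,2\pi\delta(\omega-\bm\beta\cdot\mathbf q),\quad V_\mu=(-1,\bm\beta).
\end{equation}

The rescaling $t\to c_\nu t$ brings the neutrino action to its standard form. Up to an overall factor $1+O(\alpha)$, the number of pairs of each flavor is then given by the usual first-order formula $\int{\rm d}^4q\,(2\pi)^{-4}W^{\mu\nu}\mathcal{A}_\mu\mathcal{A}^*_\nu$. The integral runs over $\omega>0$ and $\hat s>0$, and the two-body phase-space integral for a Weyl fermion is
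\begin{equation}
W^{\mu\nu}V_\mu V_\nu=\frac{(\hat g^{\mu\nu}q_\mu V_\nu)^2+\hat s\,\hat g^{\mu\nu}V_\mu V_\nu}{12\pi}.
\end{equation}
We split $V_\mu$ into its spatial part orthogonal to $\mathbf q$ and a remainder. There is no cross term between the two. The remainder contributes a non-negative amount, because $W^{\mu\nu}$ is a sum of squared amplitudes. If $q_\perp$ is the component of $\mathbf q$ orthogonal to $\bm\beta$, this gives
\begin{equation}
\label{transverse}
W^{\mu\nu}V_\mu V_\nu\geq\frac{\hat s}{12\pi}\frac{\beta^2q_\perp^2}{|\mathbf q|^2}\simeq\frac{\hat s\,q_\perp^2}{12\pi\omega^2}.
\end{equation}
Rates of this kind can be sensitive to $O(\alpha)$ corrections of the weak vertex \cite{Bezrukov}. The part kept in Eq.~\eqref{transverse} is not, since it involves no cancellation between time and space components.

The delta function in Eq.~\eqref{potential} sets
\begin{equation}
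q_\perp^2=Q^2-\frac{\omega^2}{\beta^2\gamma^2}=Q^2-\frac{\hat s+Q^2}{X},\quad X\equiv\xi\beta^2\gamma^2 .
\end{equation}
Emission is therefore possible for $0<\hat s<(X-1)Q^2$, and $X>1$ is the Cherenkov condition $\beta>c_\nu$. Per unit time, the integration measure is $\pi\,{\rm d}\omega\,{\rm d}Q^2/(2\pi)^3$, and at fixed $Q^2$ we have ${\rm d}\omega/\omega={\rm d}\hat s/[2(\hat s+Q^2)]$. Weighting by $\omega$ and summing over three flavors, we find that the power $\mathcal{P}$ satisfies
\begin{equation}
\label{spectrum}
\frac{{\rm d}^2\mathcal{P}}{{\rm d}Q^2{\rm d}\hat s}\geq\frac{G_F^2Q_W^2\mathcal{F}^2}{128\pi^3}\,\hat s\left(\frac{Q^2}{\hat s+Q^2}-\frac1X\right).
\end{equation}
The $\hat s$ integral of the last two factors equals $Q^4I(X)$, where
\begin{equation}
I(X)=\frac12\Big(X-\frac1X\Big)-\ln X .
\end{equation}
The integral over $Q^2\leq Q_0^2$ then gives
\begin{equation}
\label{power}
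\begin{aligned}
\mathcal{P}&\geq0.8\,\frac{G_F^2Q_0^6}{384\pi^3}\,Q_W^2I(X)\\
&\simeq1.0\times10^{18}\,Q_W^2I(X)\ {\rm eV\,pc^{-1}}.
\end{aligned}
\end{equation}
The right-hand side of Eq.~\eqref{spectrum} and the allowed region both grow with $X$. We may thus replace $X$ in Eq.~\eqref{power} by any smaller value above unity.

\subsection{Results and discussions}
\label{sec:results}

\begin{table}[t]
\caption{Constraints on the coupling $\alpha$. The first row is the result of Ref.~\cite{Source}, obtained with the fluid prescription. The other rows follow from the action \eqref{action}, and the last two also assume standard weak interactions.}
\label{tab:results}
\begin{tabular}{lc}
\hline
Data & Constraint\\
\hline
CMB + BAO \cite{Source} & $\alpha=2.8^{+6.7}_{-2.4}\times10^{-7}$\\
TXS 0506+056, 175 days & $|\alpha|<1.2\times10^{-10}$\\
TXS 0506+056, 15 days & $|\alpha|<1\times10^{-11}$\\
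Cosmic rays at $10^{20}$ eV & $\alpha<3\times10^{-19}$\\
KM3-230213A & $\alpha>-1\times10^{-21}$\\
\hline
\end{tabular}
\end{table}

Our constraints are collected in Table~\ref{tab:results}. We start with the time of flight, which needs no assumption about weak processes. Photons follow the null geodesics of $g_{\mu\nu}$, so a neutrino emitted at redshift $z$ lags behind them by
\begin{equation}
\Delta t=\alpha\int_0^z\frac{h\,{\rm d}z'}{H(z')} .
\end{equation}
For $H_0=67.4\,{\rm km\,s^{-1}Mpc^{-1}}$ and $\Omega_{\rm m}=0.315$ \cite{Planck}, the blazar lies at $\int{\rm d}z'/H=1.41\times10^{17}$ s. Even for an isotropic neutrino luminosity of $10^{48}\,{\rm erg\,s^{-1}}$, its own beam has $\chi<10^{-3}$ beyond $10$ Mpc. Equation \eqref{h95} thus holds on $99\%$ of the path, and the rest cannot cancel the delay because $h\geq0$. Hence $|\Delta t|>1.3\times10^{17}|\alpha|$ s. Allowing the full $175$ days gives
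\begin{equation}
|\alpha|<1.2\times10^{-10}.
\end{equation}
For comparison, the central value of Ref.~\cite{Source} would delay the neutrino by more than a thousand years.

SN 1987A gives a much weaker constraint than its limit $|1-c_\nu|\lesssim2\times10^{-9}$ \cite{Longo} suggests. For a neutrino traveling inside a collimated beam through a cold background, Eq.~\eqref{hgeneral} gives $h=(1+2\chi)^{-1/2}$. A burst of $3\times10^{53}$ erg lasting $10$ s still has $\chi\approx3\times10^5$ at $50$ kpc. The burst therefore screens itself, with $h\lesssim10^{-3}$, and does not probe $|\alpha|$ below about $10^{-6}$.

For $\alpha<0$, we have $c_\nu^2-1\geq1.9|\alpha|$. The weakest value in Eq.~\eqref{km3}, $1.34\times10^{-21}$, gives $|\alpha|<7.1\times10^{-22}$. We round this to $10^{-21}$. Since the decay rate scales as $|\alpha|^3$, the rounding leaves room for a factor of $2.8$ in the rate.

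For $\alpha>0$, suppose that on some part of the path of the cosmic ray
\begin{equation}
\label{xistar}
\xi\geq\xi_*\equiv2\left(\frac{M_{\rm Fe}}{10^{20}\,{\rm eV}}\right)^2\simeq5.4\times10^{-19},
\end{equation}
where $M_{\rm Fe}=52.1$ GeV. A particle of mass $M\leq M_{\rm Fe}$ that arrives with at least $10^{20}$ eV has there
\begin{equation}
X\geq X_M\equiv2\left(M_{\rm Fe}/M\right)^2\geq2 .
\end{equation}
We evaluate Eq.~\eqref{power} at $X_M$. This uses only pairs with $\hat s<6\,{\rm GeV}^2$, so the Fermi theory applies even when $\xi\gg\xi_*$. There are two cases.

(a) For a proton, $X_M>6100$ and $|Q_W|\geq0.04$, so $Q_W^2I(X_M)>4.8$.

(b) For a stable nucleus with $A\geq2$, at least a third of the nucleons are neutrons, so $Q_W\geq0.28A$. Moreover $X_M\geq2(55/A)^2$. The ratio $I(X)/X$ is increasing, since its derivative is $(\ln X-1+1/X)/X^2\geq0$. With $I(2)>0.056$, we obtain
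\begin{equation}
Q_W^2I(X_M)\geq(0.28\times55)^2\,I(2)>13 .
\end{equation}

Photodisintegration along the way does not weaken these estimates, because the parent nucleus has a larger $A$ and at least the same Lorentz factor. Allowing for the recoil corrections, in every case
\begin{equation}
\label{loss}
\mathcal{P}>4\times10^{24}\ {\rm eV\,Mpc^{-1}}.
\end{equation}
If $\alpha\geq3\times10^{-19}$, then $\xi\geq1.9\alpha>\xi_*$ throughout intergalactic space. The particle would lose more than $10^{24}$ eV in a quarter of a megaparsec, which contradicts (iii). Combining the two signs, we reach our main result,
\begin{equation}
\label{main}
-1\times10^{-21}<\alpha<3\times10^{-19}.
\end{equation}
The upper limit is about twice the Cherenkov threshold for iron. It is set mainly by the observed energy, and scales as the inverse square of that energy.

One may ask what remains if the action is set aside and the dilution law of Ref.~\cite{Source},
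\begin{equation}
\label{oldlaw}
\rho_\nu\propto a^{-4-\zeta},\qquad \zeta=\frac{4\alpha}{2\alpha+\sqrt3},
\end{equation}
is taken as the definition of the model. A conditional bound can still be given. Suppose that this law holds up to the present, and that it describes a conserved number of neutrinos with a common dispersion relation $E=c_\nu(t)p$. Here the particle energy is defined by $\delta\rho_\nu=\int E\,\delta f\,{\rm d}^3p$. Homogeneity implies $f=f_0(ap)$, so
\begin{equation}
\dot\rho_\nu=-4Hc_\nu\int pf\,{\rm d}^3p\propto Hc_\nu a^{-4}.
\end{equation}
Comparison with Eq.~\eqref{oldlaw} gives $c_\nu\propto a^{-\zeta}$. Thus $\xi$ drifts at the rate $2\zeta H$, even if it is tuned to vanish today.

By Eq.~\eqref{loss}, $\xi\geq\xi_*$ can hold on at most a quarter of the last megaparsec of travel. By the Galactic version of Eq.~\eqref{km3}, the same is true of $\xi\leq-6\times10^{-21}$. Hence $\xi$ stays within an interval of width $5.5\times10^{-19}$ for a time of at least $0.5\,{\rm Mpc}\simeq1.1\times10^{-4}H_0^{-1}$. This requires $|\zeta|\lesssim2.5\times10^{-15}$, or
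\begin{equation}
\label{conditional}
|\alpha|\lesssim10^{-15}.
\end{equation}
The argument does not apply if Eq.~\eqref{oldlaw} is attributed to the creation or annihilation of particles, as in Ref.~\cite{Uzun}.

\section{Final remarks}

We have derived the dynamics of collisionless matter from the action of scale-independent EMSG. Each species moves on the effective metric \eqref{ghat}. The pseudo nonminimal interactions of the fluid prescription cancel, and the coupling appears instead in the limiting speed of the particles and in the higher multipoles of their distribution. Because the effective metric does not depend on the density, the dilute relic background refracts astrophysical neutrinos at full strength. This leads to Eq.~\eqref{main}, which is twelve orders of magnitude below the result of Ref.~\cite{Source} and ten below the limit implied by the dark matter sound speed.

The scope of this result is as follows. The entries in Table~\ref{tab:results} obtained here are exclusion limits under the stated astrophysical assumptions, and are not posterior intervals. They treat the action as a theory of the macroscopic EMT, and we have not attempted to quantize the square root itself. They constrain $\alpha_\nu$, and reach CDM through the equality $\alpha_{\rm cdm}=\alpha_\nu$ that defines the model. If the two couplings are made independent, Eq.~\eqref{dust} shows that $\alpha_{\rm cdm}$ has no gravitational signature before stream crossing. It would then have to be sought in virialized halos.

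Finally, the method is not restricted to the square root. For a neutrino term $\Phi(T_{\mu\nu}T^{\mu\nu})$, the argument leading to Eq.~\eqref{universal} gives $g^{\mu\nu}\to g^{\mu\nu}-4\Phi'T^{\mu\nu}$, where $\Phi'$ is the derivative of $\Phi$. In a nonrelativistic relic background, Eq.~\eqref{main} then holds with $\alpha$ replaced by $2\rho_\nu\Phi'(\rho_\nu^2)$ at the present density. The constraint is weak for models that act at high density, such as quadratic EMSG, and strong for those designed to act at the low densities of the late Universe.

\end{document}
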